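\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lt}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb H}
\newcommand{\OG}[1]{\mathsf O(#1)}
\newcommand{\SU}[1]{\mathsf{SU}(#1)}
\newcommand{\reg}{\mathrm{reg}}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\title{The curvature of orbit spaces and the Chevalley involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, classification-free proof of the theorem of Gorodski
and Lytchak that an orbit space of a unit sphere, if at least
two-dimensional, has no lower curvature bound greater than~$4$.
\end{abstract}

\maketitle

\section{Introduction}

Consider the quotient $X=S^n/G$ of the unit sphere by a compact group of
isometries. Its curvature in the sense of Alexandrov is at least $1$, and
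sometimes a better bound holds: the base of the Hopf fibration of $S^3$
has constant curvature~$4$. Motivated by a question of Grove on the
diameter of $X$, Gorodski and Lytchak~\cite{GL17} showed that this example
is extremal:

\begin{thm}
Let a compact Lie group $G$ act isometrically on the unit sphere $S^n$.
If the quotient $X=S^n/G$ has dimension at least $2$ and curvature
$\geq\kappa$ in the sense of Alexandrov, then $\kappa\leq4$.
\end{thm}

Their proof bounds the rank of a minimal counterexample, derives a dimension
estimate from Wilking's transversal Jacobi equation, and then eliminates the
remaining candidates one at a time. For this it uses the classifications of
representations of cohomogeneity $3$, $4$ and $5$ in~\cite{Str,GL14} and the
tables in~\cite{Kol}. They ask whether the classification of representations
can be avoided. Later, Gorodski~\cite{Gor} determined all actions for which
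one can take $\kappa>1$, and Grove's question led to the diameter gap
theorem of~\cite{GLLM}. Both works again rest on classifications.

The purpose of this note is to prove the Theorem by a single dimension
count. The model is the chain of totally geodesic inclusions
$\R P^m\subset\C P^m\subset\Q P^m$, in which each space is obtained from the
next by means of an involution. Such an involution is available for every
representation $V$ of a connected group $G$: it comes from the Chevalley
involution of the Lie algebra. Passing to its fixed points preserves lower
curvature bounds of the quotient. It retains at least half of $V$, but only
$\frac12(\dim G-k)$ dimensions of $G$, where $k$ is the rank. Thus the
number $e=\dim V-\dim G$ is replaced by a number
\[ e'\geq\tfrac12(e+k). \]
One can start with $e\geq3$, and this inequality survives unless $e=3$ and
$k=1$. Hence we end up with the trivial group, with a circle acting on $\R^4$,
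or with $\SU2$ acting on $\R^6$. All of these act reducibly, so the
Bonnet--Myers argument gives $\kappa\leq4$.

Two ideas are taken from~\cite{GL17}: that of descending to fixed subspaces,
applied there to isotropy groups (following \cite[\S5.1]{GL16}), and the
treatment of reducible representations by Bonnet--Myers. Both are
proved below in the form we need. The starting inequality $e\geq3$ comes from
the familiar reduction of principal isotropy groups~\cite{LR,Str}. The
Chevalley involution and its effect on representations are classical, see
e.g.~\cite{Ada}, and involutions normalizing a representation occur
in~\cite{GL14} in connection with reflections of orbit spaces. What appears
to be new is the descent along the Chevalley involution, which need not
belong to $G$. It replaces the analysis of strata, the index estimate and
the classifications, and only textbook results are quoted in the proof.
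Since the group is used in an essential way, the question in~\cite{GL17}
about singular Riemannian foliations is not answered here.

\section{Preliminaries}

\subsection{Orbit spaces}\label{orbits}
By a \emph{pair} $(G,V)$ we mean a Euclidean space $V$ together with a closed
subgroup $G$ of $\OG V$. We regard the Lie algebra $\Lg$ of $G$ as a space of
skew-symmetric operators, write $S(V)$ for the unit sphere, and denote by
$\nu_p(G,V)$ the orthogonal complement of $\Lg p$ in $V$.

The following standard facts about $X=S(V)/G$ can be found
in~\cite[Chapter~3]{AB}. The principal orbits form an open and dense subset
$X_\reg$, which is a Riemannian manifold. It is convex, by Kleiner's lemma.
If $p\in S(V)$ lies on a principal orbit, then $\nu_p(G,V)$ has dimension
$\dim X+1$ and is fixed pointwise by the isotropy group $G_p$.
In particular,
\begin{equation}\label{excess}
 e(G,V):=\dim V-\dim G\leq\dim X+1.
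\end{equation}

Recall also that $X$ has curvature $\geq\kappa$ if, in some neighborhood of
each point, the mutual distances of any four points satisfy the
$\kappa$-comparison inequality. For a Riemannian manifold, complete or not,
this local condition holds if and only if all sectional curvatures are at
least $\kappa$, see \cite[\S6.5, \S10.1]{BBI}.

\begin{lem}\label{reducible}
Suppose that $G$ acts reducibly on $V$ and that $\dim X\geq2$.
If $X_\reg$ has sectional curvature $\geq\kappa$, then $\kappa\leq4$.
\end{lem}

\begin{proof}
We may assume $\kappa>0$. Unit vectors in two mutually orthogonal invariant
subspaces have orbits at distance $\pi/2$. Being dense and convex, $X_\reg$
therefore contains minimizing geodesics of length arbitrarily close to
$\pi/2$. By the second variation formula, their length is at most
$\pi/\sqrt\kappa$.
\end{proof}

\subsection{Subpairs and fixed subspaces}
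Let $(G,V)$ and $(H,W)$ be pairs, with $W$ a subspace of $V$.
We write $(H,W)\prec(G,V)$ if
\[ Hp\subset Gp\quad\text{and}\quad\nu_p(H,W)\subset\nu_p(G,V)
   \qquad\text{for all }p\in W. \]
This relation is transitive, and $(G^0,V)\prec(G,V)$ for the identity
component $G^0$. Further examples are given by fixed subspaces:

\begin{lem}\label{fixed}
Let $L$ be a closed subgroup of $\OG V$ that normalizes $G$, and let $W$ be
the space of its fixed vectors. Let $Z$ consist of the elements of $G$
commuting with $L$, and let $H\subset\OG W$ be the restriction of $Z$ to $W$.
Then $(H,W)\prec(G,V)$.
\end{lem}

\begin{proof}
Let $p\in W$. Clearly $Hp\subset Gp$. Take $v\in\nu_p(H,W)$ and $\xi\in\Lg$.
The average $\bar\xi=\int_L l\xi l^{-1}\,dl$ lies in the Lie algebra of $Z$.
Since $L$ fixes $p$ and $v$, we get
$\langle\xi p,v\rangle=\langle\bar\xi p,v\rangle=0$.
\end{proof}

Lower curvature bounds descend along $\prec$:

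\begin{lem}\label{inherit}
Let $(H,W)\prec(G,V)$, and suppose that $Y=S(W)/H$ has dimension at
least~$2$. If $X=S(V)/G$ has curvature $\geq\kappa$, then $Y_\reg$ has
sectional curvature $\geq\kappa$.
\end{lem}

\begin{proof}
Consider the continuous map $f:Y\to X$, $f(Hp)=Gp$, and fix $y=Hp\in Y$.
A shortest geodesic in $S(W)$ from $p$ to another orbit $y'\in Y$ has length
$d(y,y')$ and starts perpendicularly to $Hp$. Hence it is a geodesic of $S(V)$
that starts perpendicularly to $Gp$. If it is shorter than the normal
injectivity radius of the compact submanifold $Gp$, it realizes the distance
from its endpoint to $Gp$. So there is a positive integer $j$,
depending on $y$, such that
\begin{equation}\label{radial}
 d(f(y),f(y'))=d(y,y')\qquad\text{whenever } d(y,y')<1/j.
\end{equation}

Let $Y_j$ be the set of all $y$ that satisfy~\eqref{radial}. These sets are
closed and cover $Y$. By Baire's theorem, every non-empty open subset of
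$Y_\reg$ contains an open ball $B$ that lies in some $Y_j$. After shrinking
$B$ to have diameter less than $1/j$, the restriction $f|_B$ preserves
distances. Thus $B$ inherits the local four-point comparison from $X$, and so
has sectional curvature $\geq\kappa$. Such balls have dense union in
$Y_\reg$, and the claim follows by continuity.
\end{proof}

\subsection{The Chevalley involution}
Let $\Lg$ be the Lie algebra of a compact Lie group of rank $k$.
There is an automorphism $\theta$ of $\Lg$ with $\theta^2=1$ which equals
$-1$ on a maximal abelian subalgebra $\Lt$. On the center one sets
$\theta=-1$. The semisimple part is spanned by the standard vectors
$iH_\alpha$, $X_\alpha-X_{-\alpha}$, $i(X_\alpha+X_{-\alpha})$, where the
$H_\alpha$, $X_\alpha$ span a split real form~\cite[\S\S VI.1--2]{Kna}, and
there $\theta$ is complex conjugation with respect to that form.

The complex linear extension of $\theta$ interchanges the root spaces of
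$\alpha$ and $-\alpha$. Hence $\theta$ has trace $-k$, and its fixed
subalgebra satisfies
\begin{equation}\label{half}
 \dim\Lg^\theta=\tfrac12(\dim\Lg-k).
\end{equation}
We need to know that $\theta$ is induced by an involution of any given
representation space.

\begin{lem}\label{involution}
For every pair $(G,V)$ there exists $\sigma\in\OG V$ with $\sigma^2=1$ and
$\sigma\xi=\theta(\xi)\sigma$ for all $\xi\in\Lg$.
\end{lem}

\begin{proof}
First let $U$ be an irreducible unitary representation of $\Lg$. Passing to
the complex conjugate representation changes the sign of all weights, and so
does composing with $\theta$. By the theorem of the highest weight, the two
resulting representations are equivalent. Thus there is a conjugate-linear
bijection $c:U\to U$ with $c\,\xi=\theta(\xi)c$ for all $\xi\in\Lg$, and by
Schur's lemma we can scale it to preserve norms.

Any such $c$ is an involution. Indeed, it anticommutes with both $i$ and
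$\Lt$, so it preserves each weight space. For a highest weight vector $u$ we
thus have $cu=zu$ with $|z|=1$, and $c^2u=\bar zzu=u$. Since $c^2$ is complex
linear and commutes with $\Lg$, Schur's lemma gives $c^2=1$.

It suffices to define $\sigma$ on each summand $E$ of an orthogonal
decomposition of $V$ into irreducible real representations of $\Lg$. Either
$E$ has an invariant orthogonal complex structure, or $E\otimes\C$ is
irreducible~\cite[\S II.6]{BtD}. In the first case take $U=E$ and $\sigma=c$.
In the second, take $U=E\otimes\C$. Then $E$ and $c(E)$ are invariant real
forms of $U$. By Schur's lemma the corresponding conjugations differ by a unit
scalar $w^2$, that is, $c(E)=wE$. After replacing $c$ by $\bar wc$ we have
$c(E)=E$, and we take $\sigma=c|_E$.
\end{proof}

\section{Main result}

\subsection{Formulation}
Replacing $G$ by its image in $\OG V$, where $V=\R^{n+1}$, we may assume that
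the action in the Theorem is given by a pair $(G,V)$. We will prove the
following statement, in which curvature plays no role.

\begin{prop}\label{descent}
If $\dim(S(V)/G)\geq2$, then there is a pair $(H,W)\prec(G,V)$ such that
$e(H,W)\geq3$ and $H$ acts reducibly on $W$.
\end{prop}

This implies the Theorem. Indeed, $Y=S(W)/H$ has dimension at least $2$
by~\eqref{excess}, its regular part has sectional curvature $\geq\kappa$ by
Lemma~\ref{inherit}, and then $\kappa\leq4$ by Lemma~\ref{reducible}.

\subsection{Principal isotropy and a minimal pair}
Let $p\in S(V)$ lie on a principal orbit, and apply Lemma~\ref{fixed} to
$L=G_p$ to obtain $(H_0,W_0)\prec(G,V)$. An element of $G$ that fixes $p$
acts trivially on $W_0$, so the orbit $H_0p$ has dimension $\dim H_0$. By
Subsection~\ref{orbits}, the space $\nu_p(G,V)$ is contained in $W_0$ and has
dimension at least $3$. As it is perpendicular to $H_0p$ at $p$, we get
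$e(H_0,W_0)\geq3$.

We can therefore choose, among all pairs $(H,W)\prec(G,V)$ with
$e(H,W)\geq3$, one for which $\dim H$ is smallest. Passing to the identity
component, we may assume that $H$ is connected. Put $e=e(H,W)$ and let $k$ be
the rank of $H$. It remains to show that $H$ acts reducibly. If $k=0$, then
$H$ is trivial and $\dim W\geq3$, so this is clear. From now on let $k\geq1$.

\subsection{The dimension count}
Apply Lemma~\ref{involution} to $(H,W)$. The resulting involution $\sigma$
normalizes $H$, because $H$ is connected. Replacing $\sigma$ by $-\sigma$ if
necessary, we may assume that its fixed space $W'$ satisfies
\[ \dim W'\geq\tfrac12\dim W. \]
Lemma~\ref{fixed}, with $L=\{1,\sigma\}$, gives a pair
$(H',W')\prec(H,W)\prec(G,V)$. The centralizer of $\sigma$ in $H$ has Lie
algebra $\mathfrak h^\theta$, so by~\eqref{half}
\[ \dim H'\leq\tfrac12(\dim H-k)<\dim H. \]
The minimality of $\dim H$ now forces $e(H',W')\leq2$. Therefore
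\[ 2\geq\dim W'-\dim H'\geq\tfrac12(e+k). \]
Since $e\geq3$ and $k\geq1$, we conclude that $e=3$ and $k=1$.

\subsection{Rank one}
A compact connected Lie group of rank one is a circle or is covered by
$\SU2$. If $H$ is a circle, then $\dim W=4$, whereas its irreducible real
representations have dimension at most $2$. If $H$ is covered by $\SU2$, then
$\dim W=6$. The irreducible complex representations of $\SU2$ are of real type
in odd dimensions and of quaternionic type in even dimensions, so its
irreducible real representations have dimension odd or divisible
by~$4$~\cite[Chapters~II and~VI]{BtD}. In both cases $H$ acts reducibly.
Proposition~\ref{descent} follows, and with it the Theorem.\qed

\end{document}
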